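\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{res}[lemma]{Result}
\newcommand{\proof}{\noindent{\em Proof: }}
\def\wbull{\hfill\vrule height .9ex width .8ex depth -.1ex\medskip}
\newcommand{\G}{\Gamma}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A characterization of the square bilinear forms graphs by four intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known characterizations of the bilinear forms graph $Bil_2(d\times d)$ and of the Grassmann graph $J_q(2d,d)$ by their intersection arrays rest on the $Q$-polynomial property. We show that, over every finite field and for all $d$ above an absolute constant, the four numbers $b_0,b_1,b_2,c_2$ are enough. A finite connected graph that shares them with $Bil_q(d\times d)$ is covered by $Bil_q(d\times d)$, and one that shares them with $J_q(2d,d)$ is $J_q(2d,d)$. Neither distance-regularity nor any information on local graphs is assumed.

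The proof combines a counting inequality for amply regular graphs with a local characterization of the quotients of $Bil_q(d\times e)$ for $q\geq 3$, $d\geq 2$ and $e\geq 3$. The latter needs no hypothesis on $b_2$, and answers a question of Gavrilyuk and Koolen for these fields.
\end{abstract}

\section{Introduction}

The {\it bilinear forms graph} $Bil_q(d\times e)$ has the $(d\times e)$-matrices over $\mathbb{F}_q$ as vertices, and joins two matrices whose difference has rank one. The {\it Grassmann graph} $J_q(n,d)$ has the $d$-subspaces of $\mathbb{F}_q^n$ as vertices, and joins two subspaces that meet in dimension $d-1$. Both are $Q$-polynomial distance-regular graphs. (Notation is collected in Section \ref{sect-def}.)

The classification programme of Bannai and Ito \cite{BI} calls for recognizing such graphs from their intersection numbers; see \cite{DKT} for a survey. Following Huang \cite{Huang} and Cuypers \cite{Cuy92}, Metsch \cite{Met99} did this for $Bil_q(d\times e)$, $d\geq 3$, when $e\geq d+3$ and $q\geq 3$, or $e\geq d+4$ and $q=2$. He obtained a similar result for the Grassmann graphs \cite{Met95}, recently extended in \cite{KLG}. These proofs single out one very large clique on each edge. They break down in the square cases $Bil_q(d\times d)$ and $J_q(2d,d)$, where the two maximal cliques on an edge have equal size.

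Gavrilyuk and Koolen settled $Bil_2(d\times d)$ for $d\geq 3$ in \cite{GK}, and $J_q(2d,d)$ for $d\geq 9$ (and some smaller $d$) in \cite{GK2}. They first determine the spectra of the local graphs by means of the Terwilliger polynomial; see \cite{GV} for further work in this direction. This step uses the $Q$-polynomial property, and hence the whole intersection array. In \cite{GK} they ask for an extension to other fields. They also ask whether the quotients of the bilinear forms graphs have a local characterization for all $q$, and whether it needs a hypothesis on $b_2$.

Our first result shows that in the square case the local graphs are forced by counting within distance two.

\begin{theo}\label{theo-count}
There is an absolute constant $C$ with the following property. Let $\G$ be a finite connected graph of diameter at least $2$ in which $k=b_0$, $a_1$ and $c_2$ are well-defined, with $a_1\geq Cc_2^{20}$. Suppose that, for some integer $s\geq 1$,
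\[
(a_1+s+1)^2\leq 4sk\qquad\text{and}\qquad b_2(x,w)\geq k-\frac{c_2(a_1+1)}{s+1}
\]
for all vertices $x,w$ at distance $2$. Then $k=sn^2$ and $a_1=2sn-s-1$ for some integer $n$, and $\G$ is locally the $s$-clique extension of the $(n\times n)$-grid.
\end{theo}

The idea is to evaluate one sum in two ways. The sum runs over large cliques and vertices outside them, and measures how far the number of neighbours in the clique is from $s+1$. The first inequality makes the contribution of each clique nonpositive. The second makes the contribution of each base vertex nonnegative.

Our second result is the local characterization. Write $[j]=(q^j-1)/(q-1)$.

\begin{theo}\label{theo-local}
Let $q\geq 3$ and $n\geq m\geq 2$ be integers with $n>q+1$. Let $\G$ be a finite connected graph with $c_2=q(q+1)$ that is locally the $(q-1)$-clique extension of the $(m\times n)$-grid. Then $q$ is a prime power, $m=[d]$ and $n=[e]$ for some $d$ and $e$, and $\G$ is covered by $Bil_q(d\times e)$.
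\end{theo}

The case $q=2$ was proved in \cite{GK} under an additional hypothesis on $b_2$, and we follow the outline of that proof. The new step is Section \ref{sect-planes}, which replaces this hypothesis by an argument about affine planes. Geometries with affine planes of a related kind were studied by Cuypers \cite{Cuy95}; we do not use his results.

Together the two theorems give our main result.

\begin{theo}\label{theo-main}
There is an absolute constant $C'$ with the following property. Let $q\geq 2$ and $n\geq C'q^{40}$ be integers, let $s\in\{q-1,q\}$, and let $\G$ be a finite connected graph with well-defined intersection numbers
\[
b_0=sn^2,\quad b_1=s(n-1)^2,\quad b_2=s(n-q-1)^2,\quad c_2=(s+1)(q+1).
\]
Then $q$ is a prime power and $n=[d]$ for some $d$. Moreover:
\begin{itemize}
\item[$(a)$] if $s=q-1$, then $\G$ is covered by $Bil_q(d\times d)$;
\item[$(b)$] if $s=q$, then $\G$ is isomorphic to $J_q(2d,d)$.
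\end{itemize}
\end{theo}

For $n=[d]$, these are the first intersection numbers of $Bil_q(d\times d)$ and $J_q(2d,d)$, respectively. Since $[d]\geq q^{d-1}$, we obtain a bound on $d$ that is independent of the field.

\begin{coro}\label{coro-main}
There is an absolute constant $d_0$ such that, for all prime powers $q$ and all $d\geq d_0$, the numbers $b_0,b_1,b_2,c_2$ determine $Bil_q(d\times d)$ up to taking quotients, and determine $J_q(2d,d)$ up to isomorphism.
\end{coro}

Quotients cannot be avoided in $(a)$. Factoring out an additive group of matrices whose nonzero members have rank at least $6$ leaves the four numbers unchanged. They disappear if the number of vertices is prescribed as well, for instance by the full intersection array.

Theorem \ref{theo-main} does not reach the small diameters treated in \cite{GK,GK2}, and says nothing about rectangular matrices. Theorem \ref{theo-local} has neither restriction, but leaves the question about $b_2$ open for $q=2$.

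The paper is organized as follows. Section \ref{sect-def} lists the results that we quote. Section \ref{sect-local} proves Theorem \ref{theo-local}. Section \ref{sect-main} proves Theorems \ref{theo-count} and \ref{theo-main}. Section \ref{sect-concl} discusses what remains open.

\section{Definitions and preliminaries}\label{sect-def}

\subsection{Graphs and intersection numbers}

Graphs are finite and simple, and we identify a set of vertices with the subgraph it induces. We write $\G_i(x)$ for the set of vertices at distance $i$ from $x$. The graph $\G(x)=\G_1(x)$ is the {\it local graph} of $x$, and $\G(x,y)=\G(x)\cap\G(y)$. If $x$ and $y$ are at distance $2$, then $\G(x,y)$ is a {\it $\mu$-graph}.

For $y\in\G_i(x)$, let $c_i(x,y)$, $a_i(x,y)$ and $b_i(x,y)$ count the neighbours of $x$ at distance $i-1$, $i$ and $i+1$ from $y$, respectively. Such a number is {\it well-defined} if it depends only on $i$. A graph in which $k=b_0$, $a_1$ and $c_2$ are well-defined is {\it amply regular}; it has $b_1=k-a_1-1$.

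We regard $Bil_q(d\times e)$ as a graph on $U\otimes V$, where $U=\mathbb{F}_q^d$ and $V=\mathbb{F}_q^e$. Its maximal cliques on $0$ are the sets $u\otimes V$ and $U\otimes v$ with $u,v\neq 0$. See \cite[Sections 9.3 and 9.5]{BCN} for the intersection numbers of both families.

\subsection{Clique extensions of grids}

The {\it $(m\times n)$-grid} is the line graph of $K_{m,n}$. The {\it $s$-clique extension} of a graph replaces each vertex by an $s$-clique and each edge by a complete join.

Suppose that $\G$ is locally the $s$-clique extension of the $(m\times n)$-grid, $m,n\geq 2$. The maximal cliques on a vertex $x$ fall into two {\it classes}. Cliques of one class have equal size and meet only in $x$. Cliques of opposite classes meet in $s+1$ vertices, and we call such an intersection a {\it line}. Every edge lies on one line and in exactly two maximal cliques.

\begin{lemma}\label{lemma-grid}
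In this situation the following hold.
\begin{itemize}
\item[$(i)$] If a vertex $w$ outside a maximal clique $L$ has a neighbour in $L$, then $\G(w)\cap L$ is a line, and the other maximal clique on this line contains $w$.
\item[$(ii)$] A $\mu$-graph $\G(x,w)$ is the line graph of a simple $(s+1)$-regular bipartite graph, whose vertices are the maximal cliques on $x$ that meet $\G(x,w)$.
\end{itemize}
\end{lemma}
\proof Part $(i)$ is seen in the local graph of a neighbour of $w$ in $L$. By $(i)$, each clique in $(ii)$ meets $\G(x,w)$ in a line missing $x$. Two such cliques share at most one vertex of $\G(x,w)$, since their intersection is $\{x\}$ or a line on $x$. \wbull

\subsection{The Munemasa--Shpectorov theorem}

A graph $\widetilde\G$ {\it covers} $\G$ if there is a surjective homomorphism $\widetilde\G\to\G$ that is bijective on each neighbourhood. We say that $\G$ {\it has distinct $\mu$-graphs} if $w\in\G_2(x)$ is always determined by $x$ and $\G(x,w)$. An isomorphism $\{\tilde x\}\cup\widetilde\G(\tilde x)\to\{x\}\cup\G(x)$ taking $\tilde x$ to $x$ is {\it extendable} if it extends to a bijection between the balls of radius $2$ that maps edges to edges.

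The next statement is the theorem of \cite[Section 7]{MS} (see \cite[Section 2.6]{GK}), combined with the fact that the bilinear forms graphs are triangulable \cite[Section 3.4]{GK}.

\begin{res}\label{res-MS}
Let $\widetilde\G=Bil_q(d\times e)$, and let $\G$ be connected with distinct $\mu$-graphs. Suppose that an extendable isomorphism exists. Suppose also that the extension of any extendable isomorphism at $\tilde x$ restricts to an extendable isomorphism at every neighbour of $\tilde x$. Then $\widetilde\G$ covers $\G$.
\end{res}

\subsection{Three known characterizations}

\begin{res}\label{res-Deb}
Let $\Sigma$ be a graph of diameter $2$ with $c_2=q(q+1)$ that is locally the $(q-1)$-clique extension of the $((q+1)\times n)$-grid, where $q\geq 2$ and $n>q+1$. Then $q$ is a prime power, $n=[e]$, and $\Sigma\cong Bil_q(2\times e)$.
\end{res}

This is a theorem of Debroey \cite[Section 10]{Deb}, quoted in \cite[Section 2.7]{GK}. It says that a semi-partial geometry with $\alpha>1$ and $\mu=\alpha(\alpha+1)$, which satisfies the diagonal axiom and is not a partial geometry, has point graph $Bil_\alpha(2\times e)$. In $\Sigma$, the maximal cliques of size $q^2$ form such a geometry with $\alpha=q$, by Lemma \ref{lemma-grid}$(i)$. The diagonal axiom holds because the common neighbours of an edge outside one of its maximal cliques lie in the other. The geometry is not partial because $c_2\neq qn$.

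\begin{res}[{\cite[Theorem 1.2]{GK}}]\label{res-GK}
Let $\G$ be connected and locally the $(m\times n)$-grid, $m,n\geq 3$, with $c_2=6$ and $b_2=(m-3)(n-3)$. Then $m=2^d-1$ and $n=2^e-1$ for some $d$ and $e$, and $\G$ is covered by $Bil_2(d\times e)$.
\end{res}

\begin{res}[Numata, Cohen, Cooperstein; {\cite[Theorem 9.3.8]{BCN}}]\label{res-NCC}
Let $\G$ be a connected graph whose $\mu$-graphs are nondegenerate grids, and in which the common neighbours of any three pairwise nonadjacent vertices form a coclique. Then $\G$ is a complete graph, a Johnson graph, a quotient of a Johnson graph $J(2d,d)$ by an involution, or a Grassmann graph.
\end{res}

\section{Locally clique extensions of grids with $c_2=q(q+1)$}\label{sect-local}

Throughout this section $\G$ is as in Theorem \ref{theo-local}, so lines have $q\geq 3$ vertices.

Let $x$ and $w$ be at distance $2$. The bipartite graph in Lemma \ref{lemma-grid}$(ii)$ is $q$-regular with $q(q+1)$ edges, so it is $K_{q+1,q+1}$ minus a perfect matching. We may therefore label the maximal cliques on $x$ that meet $\G(x,w)$ as $L_0,\dots,L_q$ and $K_0,\dots,K_q$, according to their classes, so that
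\begin{equation}\label{eq-mu}
|\G(x,w)\cap L_i\cap K_j|=\begin{cases}1&\text{if }i\neq j,\\0&\text{if }i=j.\end{cases}
\end{equation}

Let $L_i'$ be the other maximal clique on the line $\G(w)\cap L_i$, and define $K_j'$ likewise. These are the maximal cliques on $w$ that meet $\G(x,w)$. For $i\neq j$, the cliques $L_i'$ and $K_j'$ share an edge. Hence the $L_i'$ lie in one class at $w$ and the $K_j'$ in the other. In particular $L_0'\cap L_1'=\{w\}$, so $\G$ has distinct $\mu$-graphs.

\subsection{Planes in the maximal cliques}\label{sect-planes}

Put $L=L_0$. For $1\leq j\leq q$, let $\Pi_j$ be the set of vertices of $L$ that have a neighbour in $L_j'$. The nonempty sets $\G(v)\cap L$ with $v\in L_j'$ will be called {\it $j$-lines}.

\begin{claim}\label{claim-TD}
We have $|\Pi_j|=q^2$. If $a\in\Pi_j$ is not on a given $j$-line, then exactly one $j$-line on $a$ is disjoint from it.
\end{claim}
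\proof Put $F=L_j'$. A vertex of $L\cap F$ would lie in $\G(x,w)\cap L_0\cap L_j$, so $L$ and $F$ are disjoint. Let $\mathcal{B}$ be the bipartite graph formed by the edges between $L$ and $F$, without isolated vertices. It is $q$-regular. For $a\in\Pi_j$, let $M_a$ be the maximal clique containing $a$ and the line $\G(a)\cap F$.

Suppose that $M_a\cap L=\{a\}$, and let $v\in\mathcal{B}\cap F$ be nonadjacent to $a$. Then $L$ and $M_a$ are in the same class at $a$, and they meet $\G(a,v)$ in the lines $\G(v)\cap L$ and $\G(a)\cap F$. By Eq.~(\ref{eq-mu}) for the pair $a,v$,
\begin{equation}\label{eq-match}
\text{the edges between these two lines form a matching of size }q-1.
\end{equation}

This applies to $a=x$, since $M_x=L_j$. So $\mathcal{B}$ is connected, and it is not complete bipartite as $x\not\sim w$. If $M_a\cap L$ were a line, then together with $M_a\cap F$ it would form a component $K_{q,q}$ of $\mathcal{B}$. Thus $M_a\cap L=\{a\}$ for all $a$. Two vertices of $L$ with two common neighbours in $F$ would have the same clique $M_a$, so $\mathcal{B}$ has no quadrangles.

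There are $q(q-1)^2$ paths of length $3$ from $a$ in $\mathcal{B}$. By (\ref{eq-match}), each vertex of $\mathcal{B}\cap F$ not adjacent to $a$ ends $q-1$ of them. So each side of $\mathcal{B}$ has $q+q(q-1)=q^2$ vertices. The second assertion also follows from (\ref{eq-match}). \wbull

A {\it plane} is a set of $q^2$ vertices of a maximal clique that contains the line through any two of its vertices. It is an affine plane of order $q$.

\begin{claim}\label{claim-plane}
The set $\bigcup_{i=0}^q(L\cap K_i)$ is a plane.
\end{claim}
\proof Let $Z=\G(w)\cap L$, which is a $j$-line for every $j$. Take $x'\in\Pi_j\setminus Z$ and apply Eq.~(\ref{eq-mu}) to the pair $x',w$. The $q+1$ cliques on $x'$ that meet $\G(x',w)$ and lie in the class opposite to $L$ cut $q+1$ lines out of $L$. One of these lines is disjoint from $Z$, and the other $q$ meet $Z$.

The clique $L_j'$ meets $\G(x',w)$ and is in the same class at $w$ as $L_0'$. Hence the $j$-lines on $x'$ are these $q+1$ lines with one exception, and the exception meets $Z$. If $x'$ also lies in $\Pi_{j'}$, $j'\neq j$, then the exception for $j'$ is a different line. So the $j$-line on $x'$ disjoint from $Z$ is also a $j'$-line, and so are $q-2\geq 1$ of the $j$-lines joining $x'$ to $Z$.

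Now $x\in\Pi_j\cap\Pi_{j'}$. Choose a line joining $x$ to $Z$ that is both a $j$-line and a $j'$-line. Through each of its $q-1$ vertices outside $Z$ passes a $j$-line disjoint from $Z$, and this line lies in $\Pi_{j'}$. These $q-1$ lines are distinct, and they are pairwise disjoint by Claim \ref{claim-TD}. Together with $Z$ they cover $q^2$ vertices, so $\Pi_j=\Pi_{j'}$.

Call this common set $\Pi$. For every $x'\in\Pi\setminus Z$, it contains all $q+1$ of the above lines on $x'$. Their union has $q^2$ vertices and so equals $\Pi$. Thus $\Pi$ contains the line through any two of its vertices, and taking $x'=x$ proves the claim. \wbull

Two planes containing the same pair of intersecting lines coincide. Indeed, since $q+1\geq 4$, every other vertex of such a plane lies on a line meeting the two lines in distinct vertices.

\begin{claim}\label{claim-pencil}
Let $K,K^*$ be distinct cliques of one class at $x$, and let $L$ be any clique of the opposite class. Then $L\cap K$ and $L\cap K^*$ lie in a plane. The set of $q+1$ cliques of the class of $K$ that meet this plane in lines does not depend on $L$.
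\end{claim}
\proof Let $L^*\neq L$ be in the class of $L$. Choose $y\in L\cap K$ and $y^*\in L^*\cap K^*$, both different from $x$. They are nonadjacent and have $c_2-1-2(q-1)>0$ common neighbours in $\G_2(x)$. Let $w$ be one of these. Then $\G(x,w)$ meets all four cliques. By Claim \ref{claim-plane}, the set in question is $\{K_0,\dots,K_q\}$ for both $L$ and $L^*$. \wbull

We call such a set of $q+1$ cliques a {\it pencil} at $x$. Two cliques of one class lie in a unique pencil. For $w\in\G_2(x)$, the cliques on $x$ meeting $\G(x,w)$ form one pencil in each class.

\subsection{Subgraphs of diameter $2$}

For a pencil $\cP$ at $x$, let $\bigcup\cP$ be the union of its members, and put
\[
\Sigma(x,\cP)=\textstyle\bigcup\cP\ \cup\ \{w\in\G_2(x)\mid \G(x,w)\subset\bigcup\cP\}.
\]

\begin{lemma}\label{lemma-sigma}
Suppose that the class opposite to $\cP$ has $n'>q+1$ members. Then $q$ is a prime power, $n'=[e]$ for some $e$, and $\Sigma(x,\cP)\cong Bil_q(2\times e)$. The lines of $\Sigma(x,\cP)$ are lines of $\G$.
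\end{lemma}
\proof Write $\Sigma=\Sigma(x,\cP)$, and let $h=(q-1)n'+1$ be the size of the members of $\cP$. Each clique $K$ of the opposite class meets $\bigcup\cP$ in a plane. For a line of this plane that misses $x$, call the maximal clique other than $K$ on this line a {\it transversal}.

A transversal has size $h$, and its $q$ vertices adjacent to $x$ lie in distinct members of $\cP$. So it is contained in $\Sigma$. Conversely, each $w\in\Sigma\cap\G_2(x)$ lies on exactly $q+1$ transversals, namely $K_0',\dots,K_q'$ when $\cP=\{L_0,\dots,L_q\}$. There are $n'(q^2-1)=(q+1)(h-1)$ transversals, and therefore
\[
|\Sigma|=1+(q+1)(h-1)+(h-1)(h-q)=h^2.
\]

Let $L\in\cP$ and $y\in L\setminus\{x\}$. Let $K$ be the other maximal clique on the edge $xy$, and put $\Pi=K\cap\bigcup\cP$. The plane $\Pi$ defines a pencil $\cP_y$ at $y$, consisting of $L$ and $q$ transversals. We show that $\Sigma(y,\cP_y)=\Sigma$. As both sets have $h^2$ vertices, it suffices to show that every $w\in\Sigma(y,\cP_y)\cap\G_2(y)$ lies in $\Sigma$.

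Choose adjacent $z,u\in\G(y,w)$ with $z\in L$ and $u\notin L$. Then $u$ lies on a transversal, so $u\in\Sigma\setminus\{x\}$. The maximal clique $M$ containing $w,z,u$ meets $L$ only in $z$. There are two cases.
\begin{itemize}
\item[-] If $u\not\sim x$, then $z\in\G(x,u)$. Of the two maximal cliques on $uz$, one meets $L$ in a line and the other is a transversal. So $M$ is a transversal.
\item[-] If $u\sim x$, then $u\in\Pi$ and $z\in L\cap K\subset\Pi$. So $M$ is the maximal clique other than $K$ on a line of $\Pi$. Hence it is a transversal or a member of $\cP$.
\end{itemize}
In both cases $w\in M\subset\Sigma$, as required.

Applying this twice, we find that for every $w\in\Sigma$ there is a pencil $\cP_w$ with $\Sigma=\Sigma(w,\cP_w)$. So $\Sigma$ is locally the $(q-1)$-clique extension of the $((q+1)\times n')$-grid. It has diameter $2$, and it contains all common neighbours of any two of its nonadjacent vertices. Now apply Result \ref{res-Deb}. \wbull

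Thus $q$ is a prime power and $n=[e]$. If $m=q+1$, then one class is a single pencil, and $\G=\Sigma(x,\cP)\cong Bil_q(2\times e)$ by connectivity. From now on we assume that $m>q+1$. Then Lemma \ref{lemma-sigma} applies to both classes, and $m=[d]$. Put $\widetilde\G=Bil_q(d\times e)$.

\subsection{Frames}

For vector spaces $U',V'$ over $\mathbb{F}_q$ of dimension at least $2$, let $B(U',V')$ be the subgraph of the bilinear forms graph on $U'\otimes V'$ formed by the tensors of rank at most one. Its lines are the affine lines inside the spaces $u\otimes V'$ and $U'\otimes v$.

A {\it frame} at $x$ is an isomorphism $B(U,V)\to\{x\}\cup\G(x)$ that takes $0$ to $x$ and lines to lines. We shall use the fundamental theorem of affine geometry: for $q\geq 3$ and dimension at least $2$, a collineation that fixes $0$ is semilinear.

\begin{claim}\label{claim-rigid}
Let $\psi$ be an automorphism of $B(U',V')$ that takes lines to lines and preserves each class of cliques. Then $\psi$ is the restriction of $f_1\otimes f_2$, where $f_1,f_2$ are semilinear bijections with the same field automorphism. If $\psi$ fixes $u_0\otimes V'$ and $U'\otimes v_0$ pointwise, for some $u_0,v_0\neq 0$, then $\psi$ is the identity.
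\end{claim}
\proof In the second situation, $\psi$ preserves every maximal clique. On $U'\otimes v$ it is then a semilinear map that fixes every $1$-subspace and the vector $u_0\otimes v$, so it is the identity.

In general, we may assume that $\psi$ fixes $u_0\otimes v_0$. Its restrictions to $U'\otimes v_0$ and $u_0\otimes V'$ give semilinear maps $f_1$ and $f_2$. These have the same field automorphism, because they agree on a line. Apply the first paragraph to $(f_1\otimes f_2)^{-1}\psi$. \wbull

\begin{claim}\label{claim-frame}
A frame exists.
\end{claim}
\proof Choose an edge $xy$, and let $L$ and $K$ be its maximal cliques, of sizes $q^e$ and $q^d$. By Lemma \ref{lemma-sigma} there are collineations $\alpha:V\to L$ and $\beta:U\to K$ taking $0$ to $x$. Let $\alpha(v_0)=\beta(u_0)=y$.

Let $U'$ be a $2$-subspace containing $u_0$. The plane $\beta(U')$ defines a pencil $\cP$ containing $L$. Choose an isomorphism $\iota:U'\otimes V\to\Sigma(x,\cP)$ with $\iota(0)=x$ and $\iota(u_0\otimes v_0)=y$. Then $\iota^{-1}\alpha$ and $\iota^{-1}\beta|_{U'}$ are semilinear. They have the same field automorphism if and only if
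\[
\alpha(tv_0)=\beta(tu_0)\quad\text{for all }t\in\mathbb{F}_q.
\]
We can achieve this for one $U'$ by composing $\beta$ with a semilinear map that fixes $u_0$ and preserves $U'$. It then holds for all $U'$.

Adjusting $\iota$ by the tensor product of these two semilinear maps, we obtain an isomorphism $\varphi_{U'}:U'\otimes V\to\Sigma(x,\cP)$ with
\[
\varphi_{U'}(u_0\otimes v)=\alpha(v),\qquad \varphi_{U'}(u\otimes v_0)=\beta(u).
\]
In the same way, each $2$-subspace $V'$ containing $v_0$ gives a map $\psi_{V'}$ on $U\otimes V'$.

The maps $\varphi_{U'}$ and $\psi_{V'}$ take $B(U',V')$ onto the same set, and so they agree on it by Claim \ref{claim-rigid}. Hence all these maps combine to one map on $B(U,V)$. It takes each $u\otimes V$ by a collineation onto the clique of the class of $L$ containing $\beta(u)$. It takes each $U\otimes v$ by a collineation onto the clique of the class of $K$ containing $\alpha(v)$. So it is a frame. \wbull

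\subsection{Proof of Theorem \ref{theo-local}}

We verify the hypotheses of Result \ref{res-MS}. Using translations of $\widetilde\G$, we may take $\tilde x=0$.

{\it Every frame $\varphi$ is extendable.} For a $2$-subspace $U'$, the frame maps $B(U',V)$ onto the union of a pencil $\cP$. By Lemma \ref{lemma-sigma} and Claim \ref{claim-rigid}, this restriction extends to an isomorphism $U'\otimes V\to\Sigma(x,\cP)$. The same holds for the spaces $U\otimes V'$ with $\dim V'=2$.

Each of these extensions takes a tensor $X$ of rank two to the unique vertex $w$ with $\G(x,w)=\varphi(\widetilde\G(0,X))$. So they combine to one map $\varphi'$. Each tensor of rank two lies in a unique $U'\otimes V$, and each $w\in\G_2(x)$ lies in a unique $\Sigma(x,\cP)$ with $\cP$ in the corresponding class. Hence $\varphi'$ is a bijection between the balls of radius $2$. Two adjacent tensors of rank at most two lie in a common $U'\otimes V$ or $U\otimes V'$, so $\varphi'$ maps edges to edges.

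{\it Every extendable isomorphism is a frame.} It maps $\mu$-graphs onto $\mu$-graphs. A line of $B(U,V)$ missing $0$ is the intersection of a $\mu$-graph with a maximal clique on $0$. A line on $0$ is the intersection of two maximal cliques. So lines go to lines.

{\it The extension restricts to a frame at each neighbour.} Let $\tilde y=u\otimes v\neq 0$. Each maximal clique $\tilde y+u'\otimes V$ or $\tilde y+U\otimes v'$ on $\tilde y$ lies in one of the spaces $U'\otimes V$ or $U\otimes V'$. So $\varphi'$ maps it by a collineation onto a maximal clique of $\G$. The local graphs of $\tilde y$ and $\varphi(\tilde y)$ have equally many vertices and edges, so $\varphi'$ restricts to an isomorphism between them. Up to a translation, this restriction is a frame.

Theorem \ref{theo-local} now follows from Claim \ref{claim-frame} and Result \ref{res-MS}. \wbull

\section{Main result}\label{sect-main}

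Until Section \ref{sect-end}, $\G$ and $s$ are as in Theorem \ref{theo-count}. Put
\[
A=a_1+1,\qquad c=c_2,\qquad g=s+1.
\]
Constants implied by $O(\cdot)$ are absolute, and $C$ is taken large in terms of them. For $w\in\G_2(x)$, let $S(x,w)$ be the set of neighbours of $x$ within distance $2$ of $w$. The hypotheses of the theorem read
\begin{equation}\label{eq-hyp}
(A+s)^2\leq 4sk,\qquad g\,|S(x,w)|\leq cA.
\end{equation}

If $y\in\G(x,w)$, then $S(x,w)$ contains $y$ and $\G(x,y)$. Hence $g\leq c$. Moreover,
\begin{equation}\label{eq-b1}
b_1=k-A\geq\frac{(A-s)^2}{4s},\qquad\text{and so}\qquad k\leq 2b_1.
\end{equation}

\subsection{Large cliques}

A vertex outside a maximal clique is nonadjacent to some vertex of it, and so has at most $c$ neighbours in it. In particular, two maximal cliques share at most $c$ vertices.

Call a maximal clique $L$ {\it large} if $|L|>A/2000$, and put $\ell_L=|L|-1$. By inclusion--exclusion, every edge lies in fewer than $4000$ large cliques. For $w\notin L$, let $p_L(w)=|\G(w)\cap L|$.

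The next lemma rests on the standard count of the first two moments of $p_L$, familiar from the theory of regular cliques \cite{Neu}.

\begin{lemma}\label{lemma-upper}
For every large clique $L$, with $p=p_L(w)$,
\[
\sum_{w\notin L}(|L|-p)\,p\,(p-g)\leq 0.
\]
Equality implies that $(A+s)^2=4sk$, that $\ell_L=(A+s)/2$, and that $p\in\{0,g\}$ for all $w\notin L$.
\end{lemma}
\proof Write $\ell=\ell_L$. We have $\sum p=|L|(k-\ell)$ and $\sum p(p-1)=|L|\ell(A-\ell)$. Therefore
\begin{equation}\label{eq-moments}
\sum p(p-g)=-|L|\left(\Big(\ell-\frac{A+s}{2}\Big)^2+\frac{4sk-(A+s)^2}{4}\right)\leq 0.
\end{equation}
The sum in the lemma equals $(|L|-g)\sum p(p-g)-\sum p(p-g)^2$. \wbull

For $w\in\G_2(x)$, let $\mathcal{L}(x,w)$ be the set of large cliques on $x$ that meet $\G(x,w)$. Define
\[
P(x,w)=\sum_{L\in\mathcal{L}(x,w)}\ell_L\,p_L(w)\,(p_L(w)-g).
\]
A large clique $L$ contains $|L|-p_L(w)$ vertices $x$ that are nonadjacent to $w$. So Lemma \ref{lemma-upper} gives
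\begin{equation}\label{eq-total}
\sum_x\ \sum_{w\in\G_2(x)}P(x,w)\leq 0.
\end{equation}

We shall show that each inner sum is nonnegative. Fix $x$. For $y\in\G(x)$, let $R_y$ be the set of vertices of $\G(x,y)$ that lie in no large clique on $xy$, and put $r_y=|R_y|$. The following claim uses the Bose--Laskar method of obtaining cliques from a maximum coclique (cf.\ \cite{Met91}).

\begin{claim}\label{claim-sparse}
The average valency of the graph $R_y$ is at most $A/10$.
\end{claim}
\proof Let $H$ be the set of vertices of valency at least $A/40$ in $R_y$. Nonadjacent vertices have at most $c$ common neighbours, and $r_y\leq A$. So a maximum coclique $I$ of $H$ has fewer than $80$ vertices.

Only $O(c)$ vertices of $H$ are adjacent to two members of $I$. For each $z\in I$, the vertices of $H$ whose only neighbour in $I$ is $z$ form a clique together with $z$, by the maximality of $|I|$. This clique has at most $A/2000$ vertices, since otherwise it would lie in a large clique on $xy$. Hence $|H|\leq A/25+O(c)$.

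At most $r_yA/40$ edges of $R_y$ have an end outside $H$, and at most $r_y|H|/2$ edges lie inside $H$. So the average valency is at most $A/20+|H|\leq A/10$. \wbull

\subsection{An inequality at each vertex}

Let $w\in\G_2(x)$. For $u\in\G(x)$, let $f_w(u)$ be the number of $y\in\G(x,w)$ with $u\in R_y$. For $y\in\G(x,w)$, put
\[
\Lambda_y(w)=\sum_{u\in R_y}(f_w(u)-1),\qquad\text{so that}\qquad 0\leq\Lambda_y(w)\leq cr_y.
\]

\begin{claim}\label{claim-point}
There is an absolute constant $C_1\geq 1$ such that, with $E=C_1c^5$,
\[
P(x,w)\geq\sum_{L\in\mathcal{L}(x,w)}\ell_L(p_L(w)-g)^2+\sum_{y\in\G(x,w)}(sr_y-\Lambda_y(w))-E.
\]
\end{claim}
\proof Sums over $L$ run over $\mathcal{L}(x,w)$, and sums over $y$ run over $\G(x,w)$. We omit $w$ from the notation. Let $R=\bigcup_yR_y$. The large cliques on $xy$ cover $A-1-r_y$ common neighbours of $x$ and $y$, so
\[
\sum_L\ell_Lp_L\geq cA-c-\sum_yr_y.
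\]

The set $R$ and the $O(c)$ sets $L\setminus\{x\}$ all lie in $S(x,w)$. Two of the cliques share at most $c$ vertices. A set $R_y$ is disjoint from $L$ if $y\in L$, and meets $L$ in at most $c$ vertices otherwise. Hence, by Eq.~(\ref{eq-hyp}),
\[
g\sum_L\ell_L\leq cA-g|R|+O(c^4).
\]

Subtracting, we get $\sum_L\ell_L(p_L-g)\geq\sum_{u\in R}(g-f(u))-O(c^4)$. Since $g(g-f)\geq f(g-f)$, we also have
\[
g\sum_{u\in R}(g-f(u))\geq\sum_{u\in R}f(u)(g-f(u))=\sum_y(sr_y-\Lambda_y).
\]
It remains to use $p(p-g)=(p-g)^2+g(p-g)$. \wbull

\begin{claim}\label{claim-loss}
For $y\in\G(x)$, with $w$ running over the $b_1$ neighbours of $y$ in $\G_2(x)$,
\[
\sum_w\Lambda_y(w)\leq Ar_y(r_y+O(c))\qquad\text{and}\qquad\sum_w\Lambda_y(w)\leq\frac{s}{2}\,r_yb_1.
\]
\end{claim}
\proof The sum is at most the number of triples $(u,z,w)$ with $u\in R_y$, $z\in\G(x,u)\setminus\{y\}$ and $w\in\G(y,z)$. If $z\not\sim y$, there are at most $c$ choices for $w$, which gives at most $r_yAc$ triples.

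If $z\sim y$, there are at most $A$ choices for $w$. Here $z$ is a neighbour of $u$ in $R_y$, or one of the $O(c)$ neighbours of $u$ in large cliques on $xy$. So the sum is at most $Ar_y(\delta+O(c))$, where $\delta$ is the average valency of $R_y$.

The first bound follows from $\delta\leq r_y$. The second follows from Claim \ref{claim-sparse}, since $sb_1/2\geq(A-s)^2/8$ by Eq.~(\ref{eq-b1}). \wbull

Put $\rho=A/(10^4c^2)$.

\begin{lemma}\label{lemma-lower}
We have $\sum_{w\in\G_2(x)}P(x,w)\geq 0$. The inequality is strict if $r_y\geq\rho$ for some $y\in\G(x)$.
\end{lemma}
\proof We first show that
\begin{equation}\label{eq-good}
P(x,w)\geq 0\quad\text{whenever }r_y<\rho\text{ for all }y\in\G(x,w).
\end{equation}
If $p_L(w)=g$ for all $L\in\mathcal{L}(x,w)$, then $P(x,w)=0$ exactly. Otherwise the first sum in Claim \ref{claim-point} is at least $A/2000-1$, which exceeds $c^2\rho+E$. This proves (\ref{eq-good}).

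It remains to prove strict positivity when some $r_y$ is at least $\rho$. For $0<T\leq\rho$, put
\[
Y_T=\{y\in\G(x)\mid r_y\geq T\},\qquad N_T=\sum_{y\in Y_T}r_y\geq\rho,
\]
and let $W_T$ be the set of vertices of $\G_2(x)$ with a neighbour in $Y_T$. Then $|W_T|\leq b_1N_T/T$.

We use (\ref{eq-good}) outside $W_T$, and Claim \ref{claim-point} inside $W_T$. By the second bound in Claim \ref{claim-loss}, each $y\in Y_T$ contributes at least $r_yb_1/2$. Hence
\begin{equation}\label{eq-T}
\sum_wP(x,w)\geq\frac{b_1N_T}{2}-\sum_{w\in W_T}\Big(E+\sum_{y\in\G(x,w)\setminus Y_T}\Lambda_y(w)\Big).
\end{equation}

First take $T=T_0:=8E$. By the first bound in Claim \ref{claim-loss}, the right-hand side of (\ref{eq-T}) is at least
\[
\tfrac38\,b_1N_{T_0}-O(kAT_0^2).
\]
As $k\leq 2b_1$, either this is positive or $N_{T_0}=O(AT_0^2)$.

In the latter case, take $T=T_1:=8c^2T_0$. For each $w\in W_{T_1}$, the term $E$ and the vertices $y$ with $r_y<T_0$ contribute at most $E+c^2T_0\leq T_1/4$ to the bracket in (\ref{eq-T}). By Claim \ref{claim-loss}, the vertices with $T_0\leq r_y<T_1$ contribute $O(AT_1N_{T_0})$ over all $w$. Therefore
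\[
\sum_wP(x,w)\geq\tfrac14\,b_1N_{T_1}-O(A^2T_0^2T_1)\geq\tfrac14\,b_1\rho-O(A^2c^{17}).
\]
By Eq.~(\ref{eq-b1}), $b_1\rho\geq A^3/(10^5c^3)$. So the right-hand side is positive, because $A>Cc^{20}$. \wbull

\subsection{Local graphs of $\G$}

{\it Proof of Theorem \ref{theo-count}:} By Lemma \ref{lemma-lower}, equality holds in (\ref{eq-total}), and $r_y<\rho$ for every edge $xy$. In particular, large cliques exist, and each of them gives equality in Lemma \ref{lemma-upper}. Put $\ell=(A+s)/2$. Then $k=\ell^2/s$, every large clique has $\ell+1$ vertices, and an outside vertex has $0$ or $s+1$ neighbours in it.

An edge $xy$ lies in at least two large cliques, since $r_y<\rho$. It lies in at most two, since $3\ell-3c>A$. Call them $L$ and $K$. Counting $\{y\}\cup\G(x,y)$ gives
\[
A=2\ell-(|L\cap K|-1)+r_y,\qquad\text{that is,}\qquad|L\cap K|=s+1+r_y.
\]
A vertex of $K\setminus L$ is adjacent to all of $L\cap K$, so $|L\cap K|\leq s+1$. Hence $r_y=0$ and $|L\cap K|=s+1$.

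Let $H$ be the graph on the large cliques containing $x$, two being joined when they share a further vertex. We have shown that $\G(x)$ is the $s$-clique extension of the line graph of $H$.

Let $L$ be a vertex of $H$. Every vertex of $\G(x)\setminus L$ has exactly $s$ neighbours in $L\setminus\{x\}$. So every edge of $H$ has exactly one end adjacent to $L$; for the edges on $L$ this is clear. Thus $H$ is connected and bipartite, and one of its parts is the neighbourhood of $L$. As this holds for every $L$, and $H$ has valency $n=\ell/s$, we conclude that $H=K_{n,n}$. \wbull

\subsection{Proof of Theorem \ref{theo-main}}\label{sect-end}

Here $a_1=b_0-b_1-1=2sn-s-1$, so $(a_1+s+1)^2=4sk$. Furthermore,
\[
k-b_2=s(q+1)(2n-q-1)\leq s(q+1)(2n-1)=\frac{c_2(a_1+1)}{s+1}.
\]
Since $c_2\leq 3q^2$, the bound $a_1\geq Cc_2^{20}$ holds for a suitable $C'$. By Theorem \ref{theo-count}, $\G$ is locally the $s$-clique extension of the $(n\times n)$-grid.

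If $s=q-1$, the assertion follows from Theorem \ref{theo-local} for $q\geq 3$, and from Result \ref{res-GK} for $q=2$.

Let $s=q$. The bipartite graph in Lemma \ref{lemma-grid}$(ii)$ is $(q+1)$-regular with $(q+1)^2$ edges. So every $\mu$-graph is a $((q+1)\times(q+1))$-grid. The common neighbours of an edge lie in two cliques, so three pairwise nonadjacent vertices cannot have two adjacent common neighbours. Thus Result \ref{res-NCC} applies. The $\mu$-graphs of its Johnson graphs and their quotients consist of quadrangles, so $\G$ is a Grassmann graph. Comparing local graphs, we find that $q$ is a prime power, $n=[d]$, and $\G\cong J_q(2d,d)$. \wbull

\section{Concluding remarks}\label{sect-concl}

Theorem \ref{theo-count} can be read as a feasibility condition for all distance-regular graphs with $a_1\geq Cc_2^{20}$. If $(a_1+s+1)^2\leq 4sk$, then
\[
a_2+c_2>\frac{c_2(a_1+1)}{s+1},
\]
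unless the graph is locally the $s$-clique extension of a square grid. We have not tried to optimize the constants or the exponent $20$, and it would be interesting to know how small $d_0$ can be in Corollary \ref{coro-main}.

For the parameters of the $s$-clique extension of an $(m\times n)$-grid with $m<n$, the sum in Eq.~(\ref{eq-moments}) equals $|L|(\ell-sm)(sn-\ell)$. This is positive for cliques of intermediate size, which is why our argument is confined to the square case. The obstacle is real. The twisted Grassmann graphs \cite{vDK} have the intersection array of $J_q(2d+1,d)$, contain maximal cliques of intermediate size, and are not locally clique extensions of grids. We do not know whether $b_0,b_1,b_2,c_2$ determine $Bil_q(d\times e)$ up to quotients for $e>d$. By Theorem \ref{theo-local} and Result \ref{res-GK}, it would be enough to determine the local graphs.

Finally, the proof of Claim \ref{claim-plane} needs $q-2\geq 1$. We leave open whether every finite connected locally grid graph whose $\mu$-graphs are hexagons is covered by a binary bilinear forms graph.

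\end{document}
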